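\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thme}{Theorem}[section]
\renewcommand{\thethme}{\thesection.\Alph{thme}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pron}{Proposition}[section]
\newtheorem{Corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{\large\bf A short proof of the criterion for the subexponentiality
of product convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\small\bf Abstract}
\end{center}

{\small
Consider the product $XY$ of two independent nonnegative random variables, where $X$ is
subexponential. Xu, Cheng, Wang and Cheng (2018) proved that $XY$ is subexponential exactly
when a condition of Tang (2008) holds at the atoms of $X$. We give a short proof of their
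theorem, starting from the definitions. Its main step is a single big jump inequality for
$XY$, which holds at every level, does not require Tang's condition, and follows from a
division into three cases at constant thresholds. The same argument shows that the class
$\mathcal J$ of Beck, Blath and Scheutzow (2015) is preserved by every independent
nonnegative multiplier that is not degenerate at zero.
\medskip

{\it Keywords:} product convolution; subexponential distribution; long-tailed distribution;
single big jump
\medskip

{\it AMS 2020 Subject Classification:} Primary 60E05, secondary 60G50, 62E20.}

\section{Introduction and main results}

In what follows, $F$ and $G$ are the distributions of independent nonnegative random
variables $X$ and $Y$, and $H$ is their product convolution, that is, the distribution of
$XY$. The trivial case $Y=0$ a.s.\ is always excluded. In risk theory $XY$ models a
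discounted claim, and one wants to know whether discounting preserves subexponentiality.
Xu et al.\ (2018) answered this question completely. The purpose of this paper is to give a
simpler proof of their answer.

We first fix some notation. For a distribution $V$ we put $\ov V=1-V$, and we use the same
letter for the associated measure, so that $V(u,v]=\ov V(u)-\ov V(v)$. The set of positive
atoms of $V$ is written $D[V]$. The symbols $\vee$ and $\wedge$ stand for maximum and
minimum, and the relations $\sim$, $o(\cdot)$ and $O(\cdot)$ refer to $x\to\infty$.

Let $V$ be a distribution on $[0,\infty)$ with $\ov V(x)>0$ for all $x$. It is long-tailed,
written $V\in\mathcal L$, if
$$V(x,x+1]=o\big(\ov V(x)\big),$$
or equivalently if $V(x-K,x]=o\big(\ov V(x)\big)$ for every $K>0$. It is subexponential,
written $V\in\mathcal S$, if
$$\ov{V^{*2}}(x)\sim2\ov V(x).$$
The class $\mathcal S$ and the inclusion $\mathcal S\subset\mathcal L$ go back to
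Chistyakov (1964).

We turn to earlier work on products. For $F\in\mathcal S$, Cline and Samorodnitsky (1994)
proved that $H\in\mathcal S$ whenever the tail of $G$ is suitably negligible, and in
particular whenever $Y$ is bounded. Tang (2006) relaxed their assumptions for a large
subclass of $\mathcal S$. For the class $\mathcal L$, Tang (2008) found an exact criterion.

\begin{thme}[Tang (2008)]\label{tang}
Let $F\in\mathcal L$. In order that $H\in\mathcal L$, it is necessary and sufficient that
\begin{equation}\label{cond}
\ov G(x/d)-\ov G\big((x+1)/d\big)=o\big(\ov H(x)\big)\quad\text{for every } d\in D[F].
\end{equation}
\end{thme}

Condition (\ref{cond}) is understood to hold when $D[F]=\emptyset$. Tang's theorem is stated
for unbounded $Y$ and for a wider class of $F$. For bounded $Y$, condition (\ref{cond}) is
automatic and the conclusion is due to Cline and Samorodnitsky (1994).

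The theorem to be reproved here says that the same condition governs the class $\mathcal S$.

\begin{thm}[Xu et al.\ (2018)]\label{main}
Let $F\in\mathcal S$. In order that $H\in\mathcal S$, it is necessary and sufficient that
{\rm(\ref{cond})} hold.
\end{thm}

The original proof, the only one known to us, takes Theorem \ref{tang} as given. It then
estimates $\ov{H^{*2}}$ through a nested decomposition governed by three auxiliary
functions. We replace that analysis by the following inequality. Here and below,
$(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$, and $Z_i=X_iY_i$.

\begin{pron}\label{jump}
Let $F\in\mathcal S$. For every $\eps>0$ there is a constant $K>0$ such that
\begin{equation}\label{key}
P(Z_1+Z_2>x,\ Z_1\wedge Z_2>K)\le\eps\ov H(x)\quad\text{for all } x>0.
\end{equation}
\end{pron}

\begin{re}
The following ideas come from earlier work.

(i) Asmussen et al.\ (2003) characterized $\mathcal S$ within $\mathcal L$ by the
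negligibility of the event that both summands are large; see also Foss et al.\ (2009).
A version with a constant threshold, uniform in $x$, appears in Beck et al.\ (2015). What
Proposition \ref{jump} adds is that this property passes from $X$ to $XY$ whether or not
$H$ is long-tailed.

(ii) The bounds $Z_1+Z_2\le(X_1+X_2)(Y_1\vee Y_2)$ and $\ov H(uv)\ge\ov F(u)\ov G(v)$ are
both used by Xu et al.\ (2018), and Case 1 in Subsection 2.1 is essentially one of their
estimates.

(iii) No novelty is claimed for Theorem \ref{tang}. We include a proof so that
Theorem \ref{main} depends on no quoted result.
\end{re}

Section 2 contains the proofs of the three statements above. Section 3 compares the argument
with the original one and records a consequence for a class larger than $\mathcal S$.

\section{Proofs}

By independence, for all $x,u,v>0$,
\begin{equation}\label{basic}
\ov H(x)=\int_{(0,\infty)}\ov F(x/y)\,G(dy)\qquad\text{and}\qquad
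\ov H(uv)\ge\ov F(u)\ov G(v).
\end{equation}
In particular, $\ov H$ is everywhere positive when $\ov F$ is. Next, let $\xi_1,\xi_2\ge0$ be
independent, with a common distribution $V$ of unbounded support, and set
$$\Delta_V(x)=P(\xi_1\vee\xi_2\le x<\xi_1+\xi_2)=\ov{V^{*2}}(x)-2\ov V(x)+\ov V(x)^2.$$
Then
\begin{equation}\label{delta}
V\in\mathcal S\quad\text{if and only if}\quad\Delta_V(x)=o\big(\ov V(x)\big).
\end{equation}
Since $\Delta_V(x)\ge V(x-1,x]\,V(1,x]$ for $x>1$, this also shows that
$\mathcal S\subset\mathcal L$.

\subsection{Proof of Proposition \ref{jump}}

It is enough to prove (\ref{key}) with $8\eps$ in place of $\eps$. Since $F\in\mathcal S$,
the constant $C=\sup_{t>0}\ov{F^{*2}}(t)/\ov F(t)$ is finite. For $a,t>0$, splitting
according to whether or not $X_1\vee X_2>t$ gives
$$P(X_1+X_2>t,\ X_1\wedge X_2>a)\le2\ov F(a)\ov F(t)+\Delta_F(t)\,\mathbf 1(t>a).$$
By (\ref{delta}), we may therefore fix $a>0$ so large that $C\ov G(a)\le\eps$ and
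\begin{equation}\label{choosea}
P(X_1+X_2>t,\ X_1\wedge X_2>a)\le\eps\ov F(t)\quad\text{for all } t>0.
\end{equation}
Then fix $b\ge2a$ so large that
\begin{equation}\label{chooseb}
\ov F(b)\le\eps\ov F(2a)\qquad\text{and}\qquad\ov G(b)\le\eps\ov G(2a).
\end{equation}
(If $\ov G(2a)=0$, the second inequality reads $0\le0$.) Put $K=ab$.

Let $x>0$. By symmetry, it suffices to show that the event
$$A=\{Z_1+Z_2>x,\ Z_1\wedge Z_2>ab,\ Y_1\ge Y_2\}$$
has probability at most $4\eps\ov H(x)$. Note that $(X_1+X_2)Y_1>x$ on $A$. We divide $A$
into three parts and use (\ref{basic}) in each.

\medskip
\noindent{\it Case 1: $Y_2>a$.} As $Y_2$ is independent of $(X_1+X_2)Y_1$, this part has
probability at most
$$\ov G(a)\int_{(0,\infty)}\ov{F^{*2}}(x/y)\,G(dy)\le C\ov G(a)\ov H(x)\le\eps\ov H(x).$$

\noindent{\it Case 2: $Y_2\le a$ and $X_1>a$.} Here $Z_2>ab$ forces $X_2>b>a$. By
(\ref{choosea}), this part has probability at most
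$$\int_{(0,\infty)}P(X_1+X_2>x/y,\ X_1\wedge X_2>a)\,G(dy)\le\eps\ov H(x).$$

\noindent{\it Case 3: $Y_2\le a$ and $X_1\le a$.} Now $Z_1\le aY_1$ and $Z_2\le aX_2$. Hence
both $X_2$ and $Y_1$ exceed $b$, and at least one of them exceeds $x/(2a)$. By
(\ref{chooseb}), this part has probability at most
$$\ov F\Big(\frac{x}{2a}\Big)\ov G(b)+\ov F(b)\ov G\Big(\frac{x}{2a}\Big)
\le\eps\ov F\Big(\frac{x}{2a}\Big)\ov G(2a)+\eps\ov F(2a)\ov G\Big(\frac{x}{2a}\Big)
\le2\eps\ov H(x).$$
Adding the three bounds gives $P(A)\le4\eps\ov H(x)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{tang}}

Necessity is immediate from $H(x,x+1]\ge F\{d\}\,G\big(x/d,(x+1)/d\big]$, $d\in D[F]$.

For sufficiency, fix $\eps>0$. Using first $P(Y>0)>0$ and then $F\in\mathcal L$, choose
$\delta>0$ and $T>0$ such that
$$G(0,\delta]\le\eps\ov G(\delta)\qquad\text{and}\qquad
F(t,t+1/\delta]\le\eps\ov F(t)\quad\text{for all } t\ge T.$$
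Choose a finite set $D\subset D[F]$, possibly empty, such that the other positive atoms of
$F$ have total mass less than $\eps\ov F(T)$. The continuous part of $F$ is uniformly
continuous, so there is $\eta>0$ such that $F(I\setminus D)\le\eps\ov F(T)$ for every
interval $I\subset(0,\infty)$ of length at most $\eta$.

Let $x>T\max\{\delta,1/\eta\}$, and write $I_y=\big(x/y,(x+1)/y\big]$, an interval of length
$1/y$. Then
$$H(x,x+1]=\sum_{d\in D}F\{d\}\,G\big(x/d,(x+1)/d\big]
+\int_{(0,\infty)}F(I_y\setminus D)\,G(dy).$$
The finite sum is $o\big(\ov H(x)\big)$ by (\ref{cond}). The integrand satisfies
$$F(I_y\setminus D)\le
\begin{cases}
\ov F(x/\delta), & 0<y\le\delta,\\
\eps\ov F(x/y), & \delta<y\le x/T,\\
\eps\ov F(T), & y>x/T.
\end{cases}$$
By (\ref{basic}), the integral is thus at most
$$\eps\ov F(x/\delta)\ov G(\delta)+\eps\ov H(x)+\eps\ov F(T)\ov G(x/T)\le3\eps\ov H(x).$$
Since $\eps$ is arbitrary, $H\in\mathcal L$.\hfill$\Box$

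\subsection{Proof of Theorem \ref{main}}

Since $F\in\mathcal S\subset\mathcal L$, Theorem \ref{tang} shows that (\ref{cond}) is
equivalent to $H\in\mathcal L$. In particular, (\ref{cond}) is necessary for
$H\in\mathcal S$.

Conversely, let $H\in\mathcal L$ and $\eps>0$, and take $K$ from Proposition \ref{jump}. If
$Z_1\vee Z_2\le x<Z_1+Z_2$ and one summand is at most $K$, then the other lies in $(x-K,x]$.
Therefore
$$\Delta_H(x)\le2H(x-K,x]+\eps\ov H(x)=\big(\eps+o(1)\big)\ov H(x).$$
Since $\eps$ is arbitrary, (\ref{delta}) gives $H\in\mathcal S$.\hfill$\Box$

\section{Discussion}

\subsection{On the original proof}

After quoting Theorem \ref{tang}, Xu et al.\ (2018) reduce to the case $Y\ge1$ by a lemma of
Cline and Samorodnitsky (1994). They take a function $a(x)\uparrow\infty$ adapted to the long
tails of both $F$ and $H$, and construct two slower functions $b(x)$ and $c(x)$ subject to
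several growth and tail conditions. Four successive decompositions of $\ov{H^{*2}}(x)$ then
leave eight terms to estimate, up to symmetry. Subsections 2.1 and 2.3 replace all of this,
with no preliminary reduction and no auxiliary function.

The saving has two sources. First, the long tail of $H$ enters only in the last display of
Subsection 2.3. The three cases can therefore be bounded crudely, and the constant $2$ in
$\ov{H^{*2}}\sim2\ov H$ need not be assembled from several regions. Second, (\ref{choosea})
holds for every $t>0$, and not just for large $t$. It can thus be integrated at $t=x/y$ over
the whole range of $y$, and values of $Y$ comparable to $x$ need no separate treatment in
Proposition \ref{jump}.

\subsection{On the class $\mathcal J$}

Let $V$, $\xi_1$ and $\xi_2$ be as in Section 2. By one of the equivalent definitions in
Beck et al.\ (2015), $V$ belongs to the class $\mathcal J$ if
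$$\lim_{K\to\infty}\ \sup_{x>0}P(\xi_1\wedge\xi_2>K\mid\xi_1+\xi_2>x)=0.$$
Those authors show that $\mathcal J\cap\mathcal L=\mathcal S$ and
$\mathcal J\subset\mathcal{OS}$, where $V\in\mathcal{OS}$ means that
$\ov{V^{*2}}(x)=O\big(\ov V(x)\big)$. Following work of Konstantinides et al.\ (2022),
Mikutavi\v{c}ius and \v{S}iaulys (2023) proved that $F\in\mathcal{OS}$ implies
$H\in\mathcal{OS}$. Our argument gives the corresponding statement for $\mathcal J$.

\begin{Corol}
If $F\in\mathcal J$, then $H\in\mathcal J$.
\end{Corol}

\begin{proof}
In Subsection 2.1, subexponentiality was used only to ensure that $C<\infty$ and that
(\ref{choosea}) holds for all large $a$. For $F\in\mathcal J$, the first fact follows from
$\mathcal J\subset\mathcal{OS}$. The second then follows from the definition of $\mathcal J$
and $\ov{F^{*2}}\le C\ov F$. Hence (\ref{key}) holds, and $H\in\mathcal J$ because
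$\ov H\le\ov{H^{*2}}$.
\end{proof}

Thus, of the two properties in $\mathcal S=\mathcal J\cap\mathcal L$, multiplication by $Y$
can destroy only the second. This explains why Theorems \ref{tang} and \ref{main} involve
the same condition.

\end{document}
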